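\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\proofend}{\hfill$\Box$\medskip}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}

\title{Viscosity-uniform error analysis for moving mesh solution of
conservation laws using equidistributing meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A moving mesh method is analyzed for the viscous conservation law $u_t+f(u)_x=\e u_{xx}$ with
a uniformly convex flux. The method is continuous in time and uses central differences. Its
$N$ cells equidistribute, exactly and at every instant, an adaptation function of the computed
solution. It is proved that the coupled system has a unique solution, that the mesh does not
tangle, and that the $L^1$ error is $O(N^{-2}(\log N)^{3/2})$ uniformly as $\e\to0$. The bound
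holds for smooth data and for piecewise smooth data with downward jumps, through the formation
and interaction of shocks. It is optimal up to the logarithmic factor, while no fixed mesh can
give a bound better than $O(N^{-1})$.
\end{abstract}

\noindent{\bf AMS 2020 Mathematics Subject Classification.} 65M50, 65M15, 65M06, 35L65

\noindent{\bf Key Words.} Moving mesh, equidistribution, error analysis, Burgers' equation,
uniform convergence

\noindent{\bf Abbreviated title.} Uniform convergence on equidistributing moving meshes

%----------------------------------------------------------------
\section{Introduction}

This paper studies the accuracy of moving mesh methods whose mesh is determined by the
computed solution. A mesh $x_0(t)<\cdots<x_N(t)$ is said to satisfy the equidistribution
principle \cite{Bur74,deB73} for a positive adaptation function $\rho$ if
\begin{equation}\label{eq}
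\int_{x_{i-1}(t)}^{x_i(t)}\rho(x,t)\,dx=\frac1N\int_{x_0(t)}^{x_N(t)}\rho(x,t)\,dx,
\qquad i=1,\dots,N .
\end{equation}
In a moving mesh method $\rho$ is built from the numerical solution, and (\ref{eq}), or a
relaxed form of it, is integrated together with the differential equation
\cite{BHR09,HRR94,HR11}. The standard test problem is Burgers' equation with a small viscosity
$\e$. Its solutions develop layers of width $O(\e)$ which travel and merge, and a few dozen
moving points follow them well in computations. The basic theoretical question is whether such a
method attains the order of the best adaptive approximation, with a constant that does not
depend on $\e$.

For steady problems there are several results on meshes that depend on the computed solution.
Babu\v{s}ka and Rheinboldt \cite{BR79} relate the equidistribution of an error estimator to
asymptotic optimality. Kopteva and Stynes \cite{KS01} prove first order convergence, uniform in
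$\e$, for an upwind scheme with arc-length equidistribution. He and Huang \cite{HH09}, whose
work is the starting point here, treat linear finite elements for a linear two-point boundary
value problem. They show that a mesh equidistributing a residual-based adaptation function
exists for large $N$, and they bound the error on it.

Much less is known for time-dependent problems. The error and stability estimates of Bank and
Santos \cite{BS93}, Dupont and Liu \cite{DL02}, Mackenzie and Mekwi \cite{MM07}, and Chrysafinos
and Walkington \cite{CW08} concern linear equations and take the mesh motion as given.
Nonsingularity of the mesh has been proved when the adaptation function is prescribed
\cite{HK18,Li26}. The stability of the coupled system is examined in \cite{LPR98}, and a problem
with a boundary layer in \cite{SS13}. For a thin flame front, Fern\'andez Bonder \cite{FB26}
recently obtained an error bound on meshes with a fine band that moves at a prescribed velocity.

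For conservation laws the closest result is that of Lucier \cite{Luc86}. In the inviscid case
$\e=0$ he reaches the $L^1$ error $O(N^{-2})$ with $O(N)$ nodes that follow characteristics and
shocks. The construction relies on solving a perturbed inviscid equation exactly, and it does not
cover $\e>0$. On fixed meshes the general rate for monotone schemes is $O(N^{-1/2})$, both for
$\e=0$ \cite{Kuz76} and uniformly in $\e$ \cite{KKR12}.

In this paper the question is answered for convex conservation laws in one dimension. We couple
central differences with exact equidistribution of an adaptation function that is comparable to
arc length, and prove the bound $O(N^{-2}(\log N)^{3/2})$ uniformly in $\e$. No assumption is
made on the mesh, on the number or position of the shocks, or on the relation between $N$ and
$\e$. The method does not detect shocks, add or remove nodes, smooth the mesh, or use upwinding.
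To our knowledge this is the first proof that a moving mesh driven by equidistribution of its
own solution attains, up to a logarithm, the optimal order uniformly across moving nonlinear
layers.

The analysis has two main ingredients. The first is a bound $\dot h_i\le Ch_i/t$ on the rate at
which cells can grow. It is a discrete relative of the inequalities of Aronson and B\'enilan
\cite{AB79} and Li and Yau \cite{LY86}, and it implies that a node can move fast relative to the
flow only near a shock. The second is a pointwise estimate showing that the solution of the dual
problem is almost constant at just those places. Duality is used for conservation laws by
Nessyahu and Tadmor \cite{NT92}, and the idea of bounding $\e$ times the second derivative of the
dual solution is due to Johnson and Szepessy \cite{JS95}. The computational coordinate behind the
method is the classical characteristic variable $x-tf'(u)$. For Burgers' equation the resulting
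mesh equation is close to the Lagrangian schemes for diffusion equations in \cite{GT06}.

The results are for the semi-discrete method. Time discretization, nonconvex fluxes, and data
with upward jumps are not treated, and we do not know whether the logarithm is needed.

The method and the theorems are stated in \S\ref{SEC:main}. The error analysis is carried out in
\S\ref{SEC:error}. Continuous dependence on the data is proved in \S\ref{SEC:cont}, and the
existence and regularity of the mesh in \S\ref{SEC:exist}.

%----------------------------------------------------------------
\section{Main results}\label{SEC:main}

Consider the $1$-periodic problem
\begin{equation}\label{pde}
u_t+f(u)_x=\e u_{xx},\quad x\in\R,\ 0<t\le T,\qquad u(\cdot,0)=u_0 ,
\end{equation}
where $0<\e\le1$, $u_0$ is bounded, and for some $L>0$
\begin{equation}\label{hyp}
f\in C^5(\R),\quad 0<c_0\le f''\le c_1,\qquad u_0(y)-u_0(x)\le L(y-x)\quad\mbox{for } y>x .
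\end{equation}
A flux that is smooth and uniformly convex on the range of $u_0$ can be modified outside that
range so as to satisfy (\ref{hyp}). No lower bound is placed on $u_0'$, so the data may contain
shocks or arbitrarily thin shock layers. Put
\[
\delta=\frac1N,\qquad t_0=\frac1{2c_1L},\qquad \tau=t+t_0,\qquad g=(f')^{-1}.
\]

The numerical solution $U(\cdot,t)$ is the continuous piecewise linear function with value
$u_i(t)$ at $x_i(t)$, where $x_{i+N}=x_i+1$ and $u_{i+N}=u_i$. The $i$th cell is $[x_{i-1},x_i]$,
and
\[
h_i=x_i-x_{i-1},\qquad m_i=\frac{u_i-u_{i-1}}{h_i},\qquad a_i=f'(u_i).
\]
The adaptation function is
\begin{equation}\label{rho}
\rho=1-\tau\,\partial_x f'(U).
\end{equation}
Its integral over a period is one, so (\ref{eq}) becomes $h_i-\tau(a_i-a_{i-1})=\delta$. On a
periodic domain one node remains free, and we fix it by requiring
\begin{equation}\label{mesh}
x_i=i\delta+\tau f'(u_i).
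\end{equation}
The differential equation is discretized on the moving mesh by
\begin{equation}\label{central}
\hat h_i\,\dot u_i+\big(f'(u_i)-\dot x_i\big)\frac{u_{i+1}-u_{i-1}}2=\e\,(m_{i+1}-m_i),
\end{equation}
where $\hat h_i=\delta+\tau f''(u_i)(u_{i+1}-u_{i-1})/2$ is the local mesh width obtained from
(\ref{mesh}) by the chain rule. For Burgers' equation $\hat h_i=(h_i+h_{i+1})/2$, and
(\ref{central}) is the usual central difference moving mesh scheme. Inserting (\ref{mesh}) into
(\ref{central}) reduces it to
\begin{equation}\label{scheme}
\delta\,\dot u_i=\e\,(m_{i+1}-m_i).
\end{equation}

To define the initial mesh, note that the difference quotients of $x\mapsto x-t_0f'(u_0(x))$ are
at least $1/2$. Let $X$ be the inverse of this map, taken to be constant on the gaps that
correspond to jumps of $u_0$. Then $0\le X'\le2$ and $X(\alpha+1)=X(\alpha)+1$. We take
\begin{equation}\label{init}
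x_i(0)=(1-\delta^2)X(i\delta)+\delta^2\, i\delta
\end{equation}
and determine $u_i(0)$ from (\ref{mesh}). The weight $\delta^2$ only separates nodes that would
otherwise coincide at a jump.

The regularity of the data is measured by
\[
\Lambda=\mbox{the total variation of } X' \mbox{ over a period}.
\]
If $\vartheta\in[-\pi/2,\arctan L]$ is the inclination of the graph of $u_0$, with jumps drawn as
vertical segments, then $X'=\cos\vartheta/(\cos\vartheta-t_0f''(u_0)\sin\vartheta)$, and the
denominator is bounded away from zero. Thus $\Lambda$ is bounded in terms of the total curvature
of the graph. It is finite for piecewise $C^2$ data, and it does not grow when a layer in the
data is made thinner.

{\em Notation.} Sums run over one period, and $\|\cdot\|_1$ is the $L^1$ norm on a period. We
write
\[
J_i=m_{i+1}-m_i,\qquad d_i=h_{i+1}-h_i,\qquad \rho_i=\delta/h_i ,
\]
so that $\rho_i$ is the mean of $\rho$ on the $i$th cell. By (\ref{mesh}) and (\ref{scheme}), the
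velocity of a node relative to the characteristics is
\begin{equation}\label{v}
v_i=\dot x_i-a_i=\tau\dot a_i=\tau f''(u_i)\frac{\e J_i}{\delta}.
\end{equation}
We also set
\begin{equation}\label{eta}
W=1+\max_i|v_i|,\qquad \eta=\delta^2+\delta\sum_i|d_i| .
\end{equation}
The computable quantity $\eta(t)$ serves as the error estimator. Unless stated otherwise, $C$ and
$c$ denote positive constants depending only on $f$, $T$, $L$ and a bound for $|u_0|$. The same
holds for the constants $\e_0\in(0,1]$, $N_0\ge3$ and $K_0$ below. None of them depends on $\e$,
$N$ or $\Lambda$. In Theorems \ref{thm1}, \ref{thm3} and \ref{thm4} it is assumed that
\[
0<\e\le\e_0,\qquad N\ge N_0 .
\]
For Burgers' equation one may take $\e_0=1$.

\begin{thm}\label{thm1}
{\em (Convergence, uniformly in the viscosity)}
Under the assumptions (\ref{hyp}), the solution of (\ref{mesh}), (\ref{scheme}), (\ref{init})
satisfies
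\begin{equation}\label{main1}
\max_{0\le t\le T}\|U(t)-u(t)\|_1\le\|U(0)-u_0\|_1+C(\log N)^{3/2}\,\eta(0).
\end{equation}
The right-hand side never exceeds $C(\log N)^{3/2}/N$. If $\Lambda<\infty$, then
\begin{equation}\label{main2}
\max_{0\le t\le T}\|U(t)-u(t)\|_1\le C(1+\Lambda)\frac{(\log N)^{3/2}}{N^2}.
\end{equation}
\end{thm}

The next theorem shows that the exponent in (\ref{main2}) cannot be improved, and that it cannot
be reached without adaptation.

\begin{thm}\label{thm2}
{\em (Lower bounds)}
Let $f(u)=u^2/2$, let $u_0$ be the periodic extension of $x^2$ from $[0,1)$, and let $r\ge0$ be an
integer. There is $c=c(T,r)>0$ such that the following hold for large $N$.
\begin{itemize}
\item[(i)] If $\e\le cN^{-4}$, every piecewise linear function with $N$ pieces per period has
$L^1$ distance at least $cN^{-2}$ from $u(T)$.
\item[(ii)] If $\e\le cN^{-2}$, then for every mesh with $N$ cells per period there is a
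translate of $u_0$ for which $u(T)$ has $L^1$ distance at least $cN^{-1}$ from all piecewise
polynomials of degree $r$ on that mesh.
\end{itemize}
\end{thm}

\begin{thm}\label{thm3}
{\em (Continuous dependence on the data)}
Let $U$ and $\tilde U$ be computed from two initial functions satisfying (\ref{hyp}) with the same
$L$. Then $\sum_i|u_i-\tilde u_i|$ is nonincreasing in time, and
\[
\|U(t)-\tilde U(t)\|_1\le C\delta\sum_i|u_i(0)-\tilde u_i(0)| .
\]
\end{thm}

\begin{thm}\label{thm4}
{\em (Existence and regularity of the equidistributing mesh)}
The system (\ref{mesh}), (\ref{scheme}), (\ref{init}) has a unique solution on $[0,T]$. With
$H=3(T+t_0)/t_0$, it satisfies
\begin{equation}\label{adm}
|a_i|\le\sup|f'(u_0)|,\qquad 0<h_i\le H\delta ,
\end{equation}
and, for $0<t\le T$,
\begin{equation}\label{reg}
\dot h_i\le\frac{K_0}t\,h_i,\qquad W\le C\big(1+\e^{2/5}t^{-3/5}\big),\qquad
h_i\ge\frac{c\,\e\delta}{W},\qquad \eta(t)\le C\eta(0).
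\end{equation}
\end{thm}

By Lemma \ref{lem1} below, every edge of the graph of $U$ has length between $c/N$ and $C/N$.
The mesh is therefore quasi-equidistributing, in the sense of \cite{HH09}, for the arc length of
the computed solution.

The layers are also resolved pointwise. For $t$ bounded away from zero, $|U_x|\le C/\e$ by
(\ref{reg}), and $|u_x|\le C/\e$ by the standard gradient estimate. Hence
$\|U-u\|_\infty^2\le C\|U-u\|_1/\e$, and (\ref{main2}) gives a maximum error of order
$\e^{-1/2}N^{-1}(\log N)^{3/4}$. This becomes small once $N$ is somewhat larger than $\e^{-1/2}$,
whereas a uniform mesh needs $N\gg\e^{-1}$.

%----------------------------------------------------------------
\section{Error analysis for the solution on equidistributing moving meshes}\label{SEC:error}

In this section Theorems \ref{thm1} and \ref{thm2} are proved, with Theorem \ref{thm4} taken for
granted. The proof of the latter in \S\ref{SEC:exist} uses only Lemmas \ref{lem1} and \ref{lem2}.
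We first estimate the dual problem, then bound the computed solution locally in the same terms,
and finally test the residual against the dual solution.

\subsection{Preliminary results}

The first two lemmas concern a solution of (\ref{mesh}) and (\ref{scheme}) at one time
$t\in[0,T]$ at which (\ref{adm}) holds.

\begin{lem}\label{lem1}
For all $i$,
\begin{gather}
|u_i-u_{i-1}|\le C\delta,\qquad m_i\le\frac1{c_0\tau},\qquad
c(1+|m_i|)\le\rho_i\le C(1+|m_i|),\label{l1a}\\
|u_{i+1}-2u_i+u_{i-1}|\le C(|d_i|+\delta^2),\qquad
|J_i|h_ih_{i+1}\le C\delta(|d_i|+\delta^2),\label{l1b}\\
\e|J_i|\le C\delta|v_i|,\qquad \e\rho_i\le CW.\label{l1c}
\end{gather}
\end{lem}

{\bf Proof.} We have $\tau(a_i-a_{i-1})=h_i-\delta$. This bounds $u_i-u_{i-1}$ and gives
$\rho_i=1-\tau b_im_i$ with some $b_i\in[c_0,c_1]$. Since $\rho_i\ge1/H$, (\ref{l1a}) follows.

Next, $\tau(a_{i+1}-2a_i+a_{i-1})=d_i$ and $u_i=g(a_i)$, which gives the first part of
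(\ref{l1b}). The second part follows from
\[
J_ih_ih_{i+1}=h_i(u_{i+1}-2u_i+u_{i-1})-d_i(u_i-u_{i-1}).
\]

The first part of (\ref{l1c}) is (\ref{v}). Finally $\sum h_km_k=0$, so
$|m_i|\le\sum_k|J_k|\le CW/\e$. \proofend

The next lemma says that the relative velocity can stay large only over a short distance.

\begin{lem}\label{lem2}
Suppose that $\dot h_j\le Kh_j$ for all $j$ and that $v_i\ne0$. Then there is a node $x_k$ with
\begin{gather}
|v_i|\le2K|x_k-x_i|+2|a_k-a_i|,\label{l2a}\\
|x_k-x_i|\le\frac{C\e}{|v_i|}\min\Big\{\log\Big(1+\frac{|v_i|}\e\Big),\ \log N\Big\}.\label{l2b}
\end{gather}
\end{lem}

{\bf Proof.} Summing the hypothesis over cells gives
\begin{equation}\label{osl}
v_k-v_{k'}\le K(x_k-x_{k'})+|a_k-a_{k'}|,\qquad k'\le k .
\end{equation}
Let $v_i>0$. Each $v_j$ has the sign of $J_j$, and $\sum J_j=0$. Hence there is a least $n\ge1$
with $v_{i-n}<v_i/2$, and $n<N$. Take $k=i-n$. Then (\ref{l2a}) follows from (\ref{osl}).

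By (\ref{v}), $J_j\ge c\delta v_i/\e$ for $i-n<j\le i$. For $1\le l\le n$ we therefore have
\[
m_{i-l+1}=m_{i+1}-\sum_{j=i-l+1}^{i}J_j\le C-c\,l\delta v_i/\e ,
\]
and (\ref{l1a}) yields $\rho_{i-l+1}\ge c(1+l\delta v_i/\e)$. Thus
\[
x_i-x_k\le C\sum_{l=1}^n\frac{\delta}{1+l\delta v_i/\e}.
\]
Comparing this sum with an integral, and with the harmonic series, gives (\ref{l2b}).

If $v_i<0$, take $k=i+n$ with the least $n\ge1$ for which $v_{i+n}>v_i/2$, and use
$m_{i+l}\le m_i-c\,l\delta|v_i|/\e$ in the same way. \proofend

We say that Lipschitz functions $(Y,w)$ parametrize a bounded periodic function $\phi$ if $Y$ is
nondecreasing, $Y(\alpha)-\alpha$ and $w$ are $1$-periodic, and $w=\phi(Y)$ almost everywhere on
$\{Y'>0\}$.

\begin{lem}\label{lem3}
If $(Y,w)$ and $(\tilde Y,\tilde w)$ parametrize $\phi$ and $\tilde\phi$, then
\[
\|\tilde\phi-\phi\|_1\le\|\tilde Y'\|_\infty\|\tilde w-w\|_1+\|w'\|_\infty\|\tilde Y-Y\|_1 .
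\]
\end{lem}

{\bf Proof.} Let $\chi$ be smooth and periodic with $|\chi|\le1$. A change of variables and an
integration by parts give
\[
\int_0^1\chi(\tilde\phi-\phi)\,dx=\int_0^1\Big[(\tilde w-w)\chi(\tilde Y)\tilde Y'
-w'\int_Y^{\tilde Y}\chi\,dx\Big]d\alpha .
\]
Now take the supremum over $\chi$. \proofend

\subsection{Pointwise stability of the dual problem}

Fix $s>0$ and let $\ell=\sqrt{\e s}$ be the diffusion length. Let $w$ solve
$w_t+f(w)_x=\e w_{xx}$ on $[0,s]$ with periodic Lipschitz data $w_0$ such that $w_0'\le1/(c_0s)$.
Let $\varphi$ be a periodic classical solution of the dual problem
\begin{equation}\label{dual}
\varphi_t+f'(w)\varphi_x+\e\varphi_{xx}=0,\qquad|\varphi|\le1 ,
\end{equation}
on the same time interval. With a constant $M=M(c_0)$ that is fixed in the proof below, define
\begin{equation}\label{R}
R(y)=\sup\Big(\{\ell\}\cup\Big\{r>0:\ \osc_{[y-r,y+r]}w_0\ge\frac{Mr}s\Big\}\Big).
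\end{equation}
Then
\begin{equation}\label{osc}
\osc_{[y-r,y+r]}w_0\le\frac Ms\max\{r,R(y)\}\qquad\mbox{for all } r>0,
\end{equation}
with equality at $r=R(y)$ if $R(y)>\ell$. Informally, $R(y)\gg\ell$ means that the point $y$ will
be absorbed by a shock within time $s$.

\begin{lem}\label{lem4}
If $|w_0'|\le C_*R(y)^2/(\e s^2)$ on $[y-\ell,y+\ell]$, then
\[
\ell\,|\varphi_x(y,0)|+\ell^2|\varphi_{xx}(y,0)|\le C\exp\big(-c\,R(y)^2/\ell^2\big),
\]
where $C$ and $c$ depend only on $c_0$, $c_1$ and $C_*$.
\end{lem}

{\bf Proof.} Measure $x-y$, $t$ and $w-w_0(y)$ in the units $\ell$, $s$ and $\ell/s$, and pass to
the frame that moves with speed $f'(w_0(y))$. The bounds on $f''$ are unchanged. So we may assume
\[
\e=s=1,\qquad y=0,\qquad w_0(0)=f(0)=f'(0)=0 .
\]
Put $\sigma=R(0)\ge1$, $L_0=1/c_0$ and $a=f'(w)$. The maximum principle gives $w_x\le L_0$, and
hence $a_x\le c_1L_0$.

{\em Step 1: a gradient bound.} With $\mathcal B=\partial_t+a\partial_x+\partial_x^2$ we have
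\[
\mathcal B(\varphi^2)=2\varphi_x^2,\qquad
\mathcal B(\varphi_x^2)=2\varphi_{xx}^2-2a_x\varphi_x^2 .
\]
Therefore $\mathcal B\big((1-t)\varphi_x^2+(1+c_1L_0)\varphi^2\big)\ge0$. This function takes its
maximum at $t=1$, so $|\varphi_x|\le C$ for $t\le1/2$.

{\em Step 2: smallness on average.} We claim that
\begin{equation}\label{avg}
\int_{-1}^1|\varphi_x(x,0)|\,dx\le Ce^{-\sigma^2}.
\end{equation}
By Step 1 we may assume $\sigma>1$. Let $\mathcal L=\partial_t+a\partial_x-\partial_x^2$, and let
$Z$ be the bounded solution of $\mathcal LZ=0$ on $\R$ with continuous data $Z_0$ supported in
$[-1,1]$, $|Z_0|\le1$. The integral $\int_\R Z\varphi_x\,dx$ is constant in time. In view of
Step 1 it suffices to show that $\int_\R|Z(x,\frac12)|\,dx\le Ce^{-\sigma^2}$ for all such $Z_0$.

Let $V$ be the potential with $V_x=w$, $V_t+f(V_x)=V_{xx}$ and $V(0,0)=0$. For $p\in\R$ put
$G_p=V-px+f(p)t$. Then
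\[
\mathcal LG_p=f(p)-f(w)-f'(w)(p-w)\ge\frac{c_0}2(\partial_xG_p)^2 .
\]
With $\beta=c_0/2$ it follows that $\mathcal Le^{\beta G_p}\ge0$. (This is a one-sided substitute
for the Hopf--Cole transformation.) On $[-1,1]$ we have $G_p(\cdot,0)\ge-M\sigma-|p|$. By the
comparison principle,
\begin{equation}\label{Zb}
|Z|\le\exp\big(\beta(G_p+M\sigma+|p|)\big)\qquad\mbox{for every } p .
\end{equation}

Fix $x$ and choose $p$ by $f'(p)=2x$, so that $|p|\ge2|x|/c_1$. Let $f^*$ be the Legendre
transform of $f$. Then $(f^*)''\le L_0$, $(f^*)'(2x)=p$ and $f(p)/2-px=-f^*(2x)/2$. From
$V_{xx}\le L_0$ we get $V_t+bV_x\le f^*(b)+L_0$ for every $b$. Integrate this along the segment
from $(\xi,0)$ to $(x,\frac12)$, where $\xi$ is arbitrary. The result is
\begin{align*}
G_p(x,\tfrac12)&\le V(\xi,0)+\tfrac12\big(f^*(2x-2\xi)-f^*(2x)\big)+\tfrac12L_0\\
&\le V(\xi,0)-p\xi+L_0\xi^2+L_0 .
\end{align*}
For $|z|\le\sigma$ we have $|w_0(z)|\le M\sigma$ and $|V(z,0)|\le M\sigma^2$. Hence
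\begin{align*}
V(\xi,0)&\le V(z,0)+w_0(z)(\xi-z)+\tfrac12L_0(\xi-z)^2\\
&\le w_0(z)\xi+L_0\xi^2+(2M+L_0)\sigma^2 .
\end{align*}
Combining the two bounds and minimizing over $\xi$ gives
\[
G_p(x,\tfrac12)\le-\frac{(w_0(z)-p)^2}{8L_0}+2(M+L_0)\sigma^2 .
\]
Since $\sigma>1$, the values $w_0(z)$ with $|z|\le\sigma$ fill an interval of length $M\sigma$
that contains $0$. We can therefore choose $z$ with $|w_0(z)-p|\ge\max\{M\sigma/2,|p|\}$. Now
(\ref{Zb}) gives
\[
|Z(x,\tfrac12)|\le\exp\Big(-\beta\Big[\frac{M^2}{64L_0}-3M-2L_0\Big]\sigma^2\Big)
\exp\Big(\beta|p|-\frac{\beta p^2}{16L_0}\Big).
\]
Fix $M$ so that the square bracket is at least $1/\beta$. The last factor has a bounded integral
with respect to $x$, and (\ref{avg}) is proved.

{\em Step 3: pointwise bounds.} Let $\omega=3c_1M+1$ and
$B=M(\sigma+\sqrt{1+x^2})\,e^{\omega t}$. For $t\le1/\omega$ we have $|B_x|\le3M$,
$|B_{xx}|\le B$ and $|f'(\pm B)|\le c_1B$. So $B$ is a supersolution, and $-B$ a subsolution, of
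the equation for $w$. By (\ref{osc}), $|w_0|\le B(\cdot,0)$, and hence $|w|\le B$ for
$t\le1/\omega$.

On $[-1,1]\times[0,1/\omega]$ define
\[
\tilde w(x,t)=\frac1\sigma\,w\Big(\frac x\sigma,\frac t{\sigma^2}\Big),\qquad
\tilde a=\frac{f'(\sigma\tilde w)}\sigma,\qquad
\tilde\varphi(x,t)=\varphi\Big(\frac x\sigma,\frac t{\sigma^2}\Big).
\]
Then $\tilde w_t+\tilde a\tilde w_x=\tilde w_{xx}$ and
$\tilde\varphi_t+\tilde a\tilde\varphi_x+\tilde\varphi_{xx}=0$. Moreover
$|\tilde w|+|\tilde a|\le C$ and $|\tilde w_x(\cdot,0)|\le C_*$.

We use two standard facts on the heat equation with a drift \cite[Ch.~III, \S10 and Ch.~IV,
\S10]{LSU68}. First, if the drift is bounded, a bounded solution with Lipschitz initial values is
H\"older continuous up to the initial time, away from the lateral boundary. The exponent
$\theta\in(0,1)$ and the H\"older norm depend only on these bounds. This applies to $\tilde w$, and
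so $\tilde a$ has a bounded H\"older norm on $[-\frac34,\frac34]\times[0,1/\omega]$. Second, if the
drift is H\"older continuous, the $C^{2,\theta}$ norm of a solution away from the parabolic
boundary is bounded by a constant times its supremum. The equation for $\tilde\varphi$ runs
backward in time, so this applies at $t=0$ and gives
$\|\tilde\varphi(\cdot,0)\|_{C^{2,\theta}[-1/2,1/2]}\le C$.

By (\ref{avg}), the function $\psi=\tilde\varphi_x(\cdot,0)$ has $L^1$ norm at most
$Ce^{-\sigma^2}$ on $[-\frac12,\frac12]$. The interpolation inequality
\[
\|\psi\|_{C^1}\le C\|\psi\|_{L^1}^{\theta/(2+\theta)}\|\psi\|_{C^{1,\theta}}^{2/(2+\theta)}
\]
gives $\|\psi\|_{C^1}\le Ce^{-c\sigma^2}$. Undoing the last scaling costs a factor of at most
$\sigma^2$, which the exponential absorbs. \proofend

\subsection{Local bounds for the computed solution}

Let $0<s\le t\le T$ and $\ell=\sqrt{\e s}$, and define $R(y)$ by (\ref{R}) with $w_0=U(\cdot,t)$.
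By (\ref{l1a}), $w_0'\le1/(c_0s)$. By Theorem \ref{thm4}, Lemma \ref{lem2} and (\ref{osl}) hold
with $K=K_0/s$.

\begin{lem}\label{lem5}
For all $y$ and $i$,
\begin{equation}\label{l5a}
|v_i|\le C\sqrt{\log N}\;\frac{R(y)+|x_i-y|}s .
\end{equation}
Moreover $|U_x|\le CR(y)^2/(\e s^2)$ on $[y-\ell,y+\ell]$.
\end{lem}

{\bf Proof.} Write $R=R(y)$ and $r=R+|x_i-y|$. If $v_i\neq0$, Lemma \ref{lem2} and (\ref{osc})
give
\[
|v_i|\le\frac Cs\big(r+|x_k-x_i|\big)\le\frac{Cr}s+\frac{C\e\log N}{s|v_i|}.
\]
Since $\sqrt{\e/s}=\ell/s\le r/s$, this proves (\ref{l5a}).

For the second claim, the upper bound on $U_x$ follows from $U_x\le1/(c_0s)$ and $R^2\ge\e s$.
Suppose that cell $j$ meets $[y-\ell,y+\ell]$ and that $\mu=-m_j>0$. Let $j_1,\dots,j_2$ be the
maximal run of consecutive cells that contains $j$ and has all slopes at most $-\mu/2$. Let $I$ be
the union of these cells.

If $|I|\ge\ell$, then $I\cap[y-2\ell,y+2\ell]$ has length at least $\ell$. So (\ref{osc}) gives
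$\mu\ell/2\le2MR/s$, which implies the claim.

If $|I|<\ell$, then $I\subset[y-2\ell,y+2\ell]$, and $f'(U)$ varies by at most $CR/s$ on $I$. By
(\ref{mesh}), the number $n$ of cells in the run satisfies $n\delta\le CR/s$. By (\ref{osl}),
\[
v_k-v_{k'}\le CR/s,\qquad j_1-1\le k'\le k\le j_2 .
\]
If $v_j\le0$, then $v_k\le CR/s$ for $j\le k\le j_2$, and (\ref{v}) gives
\[
\frac\mu2\le m_{j_2+1}-m_j=\sum_{k=j}^{j_2}J_k\le\frac{Cn\delta R}{\e s}\le\frac{CR^2}{\e s^2}.
\]
If $v_j>0$, then $v_k\ge-CR/s$ for $j_1-1\le k<j$. The same bound now follows from
$\mu/2\le m_{j_1-1}-m_j=-\sum_{k=j_1-1}^{j-1}J_k$. \proofend

Lemma \ref{lem4} therefore applies at every $y$. Let $w$ be the exact solution started from
$U(\cdot,t)$ at time $t$, and let $\varphi$ satisfy (\ref{dual}) on $[t,t+s]$. Then at time $t$
\begin{equation}\label{phib}
|\varphi(y)|\le1,\qquad|\varphi_x(y)|\le\frac C{R(y)},\qquad
|\varphi_{xx}(y)|\le\frac C{\ell R(y)} .
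\end{equation}
The factor $R(y)$ in (\ref{phib}) cancels the one in (\ref{l5a}). This is the reason why the error
bound is uniform in $\e$.

\subsection{An a posteriori error estimate}

The residual $\mathcal R=U_t+f(U)_x-\e U_{xx}$ is a measure, with a point mass $-\e J_i$ at each
node.

\begin{lem}\label{lem6}
The total mass of $|\mathcal R(t)|$ over a period is at most $CW(t)$. If $0<s\le t$ and $\varphi$
is a periodic $C^2$ function satisfying (\ref{phib}), then
\[
|\langle\mathcal R(t),\varphi\rangle|\le C\sqrt{\log N}\;\frac{\eta(t)}s .
\]
\end{lem}

{\bf Proof.} Let $a_h$ be the piecewise linear interpolant of $f'(U)$. By (\ref{l1a}),
\begin{equation}\label{r0}
\|(f'(U)-a_h)U_x\|_1\le C\sum_i|u_i-u_{i-1}|^3\le C\delta^2 .
\end{equation}
The function $U_t+a_hU_x$ is linear on each cell. Its left and right limits at $x_i$ are
$\dot u_i-m_iv_i$ and $\dot u_i-m_{i+1}v_i$. By (\ref{mesh}), (\ref{scheme}) and (\ref{v}) these
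equal $\e J_i(1+\theta_i^-)/h_i$ and $\e J_i(1+\theta_i^+)/h_{i+1}$, where
\begin{equation}\label{theta}
\theta_i^\pm=\pm\frac\tau\delta\big[a_{i\pm1}-a_i-f''(u_i)(u_{i\pm1}-u_i)\big]
=\pm\frac{\tau f'''(u_i)}{2\delta}(u_{i\pm1}-u_i)^2+O(\delta^2).
\end{equation}
By Lemma \ref{lem1}, $|\theta_i^\pm|\le C\delta$ and $|\theta_i^++\theta_i^-|\le C(|d_i|+\delta^2)$.
In particular the mass of $|\mathcal R|$ is at most $C\delta^2+C\sum\e|J_i|\le CW$.

Apart from the term in (\ref{r0}), $\langle\mathcal R,\varphi\rangle$ equals
\begin{equation}\label{split}
\sum_i\e J_i\,\frac{\theta_i^++\theta_i^-}2\,\varphi(x_i)+\sum_iT_i ,\qquad
T_i=\e J_i\big[(1+\theta_i^+)I_i^++(1+\theta_i^-)I_i^-\big],
\end{equation}
where
\[
I_i^\pm=\int_0^1(1-r)\big[\varphi(x_i+r(x_{i\pm1}-x_i))-\varphi(x_i)\big]dr .
\]
By (\ref{l1c}) and (\ref{reg}), the first sum in (\ref{split}) is at most $CW\eta\le C\eta/s$ in
modulus. It remains to show that
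\begin{equation}\label{Ti}
|T_i|\le C\sqrt{\log N}\;\frac{\delta(|d_i|+\delta^2)}s .
\end{equation}
Let $\bar h=\max\{h_i,h_{i+1}\}$, and let $R_*\ge\ell$ be the infimum of $R$ on
$[x_{i-1},x_{i+1}]$. From (\ref{l1c}), (\ref{l5a}) and (\ref{l1b}),
\begin{equation}\label{two}
\e|J_i|\le C\sqrt{\log N}\;\frac{\delta(R_*+\bar h)}s,\qquad
\e|J_i|\frac{h_ih_{i+1}}{\ell^2}\le\frac{C\delta(|d_i|+\delta^2)}s .
\end{equation}

{\em Case 1: $\bar h\le\ell$.} By Taylor's formula and (\ref{phib}),
\[
I_i^++I_i^-=\frac{d_i}6\varphi_x(x_i)+O\Big(\frac{\bar h^2}{\ell R_*}\Big),\qquad
|\theta_i^\pm I_i^\pm|\le\frac{C\delta^2}{R_*}.
\]
Since $\bar h^2=h_ih_{i+1}+\bar h|d_i|$ and $\bar h\le\ell\le R_*$, we obtain
\[
|T_i|\le C\e|J_i|\Big(\frac{|d_i|+\delta^2}{R_*}+\frac{h_ih_{i+1}}{\ell^2}\Big).
\]
The two bounds in (\ref{two}) now give (\ref{Ti}).

{\em Case 2: $\bar h>\ell$ and $|d_i|\le\bar h/2$.} Here $h_ih_{i+1}\ge\ell^2/2$ and
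$|T_i|\le C\e|J_i|$. The second bound in (\ref{two}) gives (\ref{Ti}).

{\em Case 3: $\bar h>\ell$ and $|d_i|>\bar h/2$.} By (\ref{phib}),
$|I_i^\pm|\le C\min\{1,\bar h/R_*\}$. The first bound in (\ref{two}) gives
$|T_i|\le C\sqrt{\log N}\,\delta\bar h/s$, and $\bar h\le2|d_i|$. \proofend

\begin{lem}\label{lem7}
For $0<t_*\le T$,
\[
\|U(t_*)-u(t_*)\|_1\le\|U(0)-u_0\|_1+
C\int_0^{t_*}\min\Big\{W(t),\ \frac{\sqrt{\log N}\,\eta(t)}{\min\{t,t_*-t\}}\Big\}\,dt .
\]
\end{lem}

{\bf Proof.} Let $S_t$ be the solution operator of (\ref{pde}), which is a contraction in $L^1$.
Let $\chi$ be smooth and periodic with $|\chi|\le1$. For $0\le t<t_*$ let $\varphi^t$ solve
(\ref{dual}) on $[t,t_*]$ with final value $\chi$, where $w(t')=S_{t'-t}U(t)$. The maximum
principle gives $|\varphi^t|\le1$. We use the nonlinear variation of constants formula
\begin{equation}\label{voc}
\int_0^1\chi\,\big(U(t_*)-S_{t_*}U(0)\big)\,dx
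=\int_0^{t_*}\langle\mathcal R(t),\varphi^t(\cdot,t)\rangle\,dt .
\end{equation}
To justify it, suppose first that $U$ is smooth in $x$. The derivative of $S_{t_*-t}U(t)$ with
respect to $t$ is then the value at time $t_*$ of the solution of $z_{t'}+(f'(w)z)_x=\e z_{xx}$
with $z(t)=\mathcal R(t)$. Since (\ref{dual}) is the adjoint of this equation, (\ref{voc}) follows.
In general, apply this to mollifications of $U$ in $x$, with $N$ and $\e$ fixed. Their residuals
have bounded mass and converge weakly to $\mathcal R(t)$. The coefficients $f'(w)$ converge
uniformly, and hence so do the dual solutions. Thus (\ref{voc}) passes to the limit.

With $s=\min\{t,t_*-t\}$, the function $\varphi^t(\cdot,t)$ satisfies (\ref{phib}). Apply
Lemma \ref{lem6}, take the supremum over $\chi$, and use
$\|S_{t_*}U(0)-u(t_*)\|_1\le\|U(0)-u_0\|_1$. \proofend

\subsection{Convergence and lower bounds}

{\bf Proof of Theorem \ref{thm1}.} By (\ref{reg}), $W\le Ct^{-3/5}$ and $\eta(t)\le C\eta(0)$. In
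Lemma \ref{lem7}, the times with $\min\{t,t_*-t\}<\delta^5$ therefore contribute at most
$C\delta^2\le C\eta(0)$. The other times contribute at most $C(\log N)^{3/2}\eta(0)$. This proves
(\ref{main1}).

By (\ref{init}), $h_i(0)=\delta^3+(1-\delta^2)\int_{(i-1)\delta}^{i\delta}X'\,d\alpha$. Hence
$\sum|d_i(0)|\le\min\{2,\delta\Lambda\}$, and
\[
\eta(0)\le C\min\{\delta,(1+\Lambda)\delta^2\}.
\]
The function $u_0$ is parametrized by $(X,w)$ with $w(\alpha)=g((X(\alpha)-\alpha)/t_0)$. Here
$|w'|\le C$, and the variation of $w'$ is at most $C(1+\Lambda)$. The function $U(0)$ is
parametrized by the piecewise linear functions that take the values $x_i(0)$ and $u_i(0)$ at
$\alpha=i\delta$. These differ by $O(\delta^2)$ from the linear interpolants of $X$ and $w$. The
$L^1$ error of linear interpolation on a uniform grid is at most $C\delta$ times the Lipschitz
constant, and at most $C\delta^2$ times the variation of the derivative. Lemma \ref{lem3} now gives
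\[
\|U(0)-u_0\|_1\le C\min\{\delta,(1+\Lambda)\delta^2\},
\]
and the remaining assertions follow. \proofend

{\bf Proof of Theorem \ref{thm2}.} At time $T$ the inviscid entropy solution $u^0$ has one shock
per period. Between shocks it is given, up to integer translations, by $u^0=\xi^2$ and
$x=\xi+T\xi^2$ with $\xi$ in a subinterval of $[0,1]$. There $0\le u^0_x\le2$ and
$u^0_{xx}=2(1+2T\xi)^{-3}\ge c$. The jump at the shock is nonzero, because $u^0$ is periodic and
strictly increasing between shocks. By Kuznetsov's estimate \cite{Kuz76},
$\|u(T)-u^0(T)\|_1\le C\sqrt\e$, so it suffices to prove both bounds for $u^0$.

On a shock-free interval of length $h$, the $L^1$ distance from $u^0$ to the linear functions is
at least $ch^3$. After the shock is added as a breakpoint there are at most $N+1$ such intervals,
of total length one. H\"older's inequality gives (i).

For (ii), some cell contains an interval of length $1/N$. Translate the data so that the shock
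lies at its midpoint at time $T$. On this interval $u^0$ differs by $O(1/N)$ from a step of fixed
height. By scaling, the $L^1$ distance from that step to the polynomials of degree $r$ is $c/N$.
\proofend

%----------------------------------------------------------------
\section{Continuous dependence of the computed solution on the data}\label{SEC:cont}

{\bf Proof of Theorem \ref{thm3}.} By (\ref{mesh}), $m_i$ is a function of $(u_{i-1},u_i)$ and
$t$. In the notation (\ref{theta}),
\[
\frac{\partial m_i}{\partial u_i}=\frac{\delta(1+\theta_i^-)}{h_i^2},\qquad
\frac{\partial m_i}{\partial u_{i-1}}=-\frac{\delta(1+\theta_{i-1}^+)}{h_i^2}.
\]
For large $N$ the first derivative is positive and the second negative wherever (\ref{adm}) holds.
The conditions (\ref{adm}), with a common bound on $|a_i|$, define a convex set in the variables
$a_i$. Integrating along a segment in this set and writing $e_i=u_i-\tilde u_i$, we get
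$m_i-\tilde m_i=P_ie_i-Q_ie_{i-1}$ with $P_i,Q_i>0$. Hence
\[
\delta\dot e_i=\e\big(P_{i+1}e_{i+1}-(P_i+Q_{i+1})e_i+Q_ie_{i-1}\big).
\]
The matrix of this system has nonnegative off-diagonal entries and zero column sums, so
$\sum|e_i|$ does not increase. Since $|x_i-\tilde x_i|\le C|e_i|$, Lemma \ref{lem3} gives
$\|U-\tilde U\|_1\le C\delta\sum|e_i|$. \proofend

%----------------------------------------------------------------
\section{Existence and regularity of equidistributing meshes}\label{SEC:exist}

Theorem \ref{thm4} is proved in this section. Equations (\ref{mesh}) and (\ref{scheme}) form a
system of ordinary differential equations whose right-hand side is $C^4$ as long as all $h_i$ are
positive. Initially $\delta^3\le h_i\le2\delta$. Let $\mathcal I\subset[0,T]$ be the maximal
interval of existence. On $\mathcal I$ the maximum of the $u_i$ does not increase and their minimum
does not decrease, by (\ref{scheme}). This gives the first part of (\ref{adm}).

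We begin by writing the scheme as an equation for the mesh. Using divided differences of
$g\in C^4$, define the $C^2$ function
\[
\Gamma(a,d,\tau)=\frac{g[a,a,a+d/\tau]}{\tau g'(a)},
\]
and put
\[
\Gamma_i^+=\Gamma(a_i,h_{i+1}-\delta,\tau),\qquad\Gamma_i^-=\Gamma(a_i,\delta-h_i,\tau),\qquad
q_i=\rho_i-2+\frac1{\rho_i}=\frac{(h_i-\delta)^2}{\delta h_i}.
\]
We have
\begin{gather*}
\tau m_i=g[a_{i-1},a_i](1-\rho_i),\qquad (h_i-\delta)(1-\rho_i)=\delta q_i,\\
f''(u_i)\,g[a_i,a_{i\pm1}]=1+\tau(a_{i\pm1}-a_i)\Gamma_i^\pm .
\end{gather*}
With these identities (\ref{v}) becomes
\begin{equation}\label{vform}
v_i=\frac\e{h_i}-\frac\e{h_{i+1}}+\e\big(\Gamma_i^-q_i+\Gamma_i^+q_{i+1}\big).
\end{equation}
For Burgers' equation $\Gamma=0$, and all terms below that call for a small $\e_0$ are absent.

Now use $\dot h_i=(h_i-\delta)/\tau+v_i-v_{i-1}$ and
\begin{equation}\label{dq}
q_{i+1}-q_i=(\rho_{i+1}-\rho_i)\kappa_i,\qquad\kappa_i=1-\frac1{\rho_i\rho_{i+1}}.
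\end{equation}
With $\Sigma_i=\Gamma_i^++\Gamma_i^-$ we find
\begin{equation}\label{heq}
\dot h_i=A_id_i-B_{i-1}d_{i-1}+\frac{h_i-\delta}\tau+\e q_i(\Sigma_i-\Sigma_{i-1}),
\end{equation}
where
\[
A_i=\e\,\frac{1-\delta\kappa_i\Gamma_i^+}{h_ih_{i+1}},\qquad
B_i=\e\,\frac{1+\delta\kappa_i\Gamma_i^-}{h_ih_{i+1}} .
\]
Whenever (\ref{adm}) holds, $|\kappa_i|\le H^2$ and $|\Sigma_i-\Sigma_{i-1}|\le C\delta$. In
particular $A_i,B_i>0$ if $N_0$ is large.

\begin{lem}\label{lem8}
If $\e_0$ is small, then (\ref{adm}) holds on $\mathcal I$. Moreover, for $j=i\pm1$,
\begin{equation}\label{diffs}
\e q_i\le CW,\qquad\e|q_j-q_i|\le C\delta W,\qquad\e|h_j-h_i|\le C\delta h_iW .
\end{equation}
\end{lem}

{\bf Proof.} Suppose that $\max_jh_j$ reaches $3\delta\tau/t_0$ for the first time, in cell $i$.
At that time (\ref{adm}) holds, $d_i\le0\le d_{i-1}$, $q_i\le H$, and $\dot h_i\ge h_i/\tau$. But
(\ref{heq}) gives $\dot h_i\le h_i/\tau-\delta/\tau+C\e\delta$. This is a contradiction if $\e_0$
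is small.

The first bound in (\ref{diffs}) follows from (\ref{l1c}) and $q_i\le\rho_i+H$. Then (\ref{vform})
gives $\e|\rho_j-\rho_i|\le C\delta W$. The other two bounds follow from (\ref{dq}) and from
$|h_j-h_i|=h_ih_j|\rho_j-\rho_i|/\delta$. \proofend

\begin{lem}\label{lem9}
If $K>0$ and $\dot h_j\le Kh_j$ for all $j$ at some time in $\mathcal I$, then at that time
\[
W\le C(1+\e^{2/5}K^{3/5}).
\]
\end{lem}

{\bf Proof.} Suppose that $|v_i|>8\sup|f'(u_0)|$. Lemma \ref{lem2} and the inequality
$\log(1+z)\le3z^{1/3}$ give $v_i^2\le CK\e(|v_i|/\e)^{1/3}$. Hence $|v_i|^{5/3}\le C\e^{2/3}K$.
\proofend

\begin{lem}\label{lem10}
If $\e_0$ is small and $N_0$, $K_0$ are large, then $\dot h_i\le K_0h_i/t$ for all $i$ and all
$t\in\mathcal I$ with $t>0$.
\end{lem}

{\bf Proof.} In this proof the constants $C$ and $c$ do not depend on $K_0$. Put
$z_i=\dot h_i/h_i$. Then $\dot q_i=-(\rho_i-1/\rho_i)z_i$, and $\dot a_i=v_i/\tau$.
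Differentiating (\ref{vform}) in time gives
\begin{equation}\label{vdot}
\dot v_i=P_i^+z_{i+1}-P_i^-z_i+E_i ,
\end{equation}
where
\begin{align*}
P_i^+&=\frac\e{h_{i+1}}-\e\Gamma_i^+\Big(\rho_{i+1}-\frac1{\rho_{i+1}}\Big)
+\e(\partial_d\Gamma)_i^+h_{i+1}q_{i+1},\\
P_i^-&=\frac\e{h_i}+\e\Gamma_i^-\Big(\rho_i-\frac1{\rho_i}\Big)+\e(\partial_d\Gamma)_i^-h_iq_i,\\
E_i&=\e q_i\Big((\partial_a\Gamma)_i^-\frac{v_i}\tau+(\partial_\tau\Gamma)_i^-\Big)
+\e q_{i+1}\Big((\partial_a\Gamma)_i^+\frac{v_i}\tau+(\partial_\tau\Gamma)_i^+\Big).
\end{align*}
We have $h_jq_j\le C\delta$ and $|\rho_j-1/\rho_j|\le C\delta/h_j$. So $P_i^\pm$ equals its first
term times $1+O(\delta)$, and it is positive for large $N$.

Let $F_i=P_i^+-P_i^-+v_i$. From (\ref{vform}) and $\rho_j-1/\rho_j=q_j+2-2h_j/\delta$,
\[
F_i=2\e\Gamma_i^+\Big(\frac{h_{i+1}}\delta-1\Big)+2\e\Gamma_i^-\Big(\frac{h_i}\delta-1\Big)
+O(\e\delta).
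\]
The arguments of $\Gamma$ at neighboring nodes differ by $O(\delta)$. Hence (\ref{diffs}) gives
\begin{equation}\label{FE}
|F_i-F_{i-1}|\le C(\e\delta+Wh_i),\qquad|E_i-E_{i-1}|\le C\big(\delta W^2+W|v_i-v_{i-1}|\big).
\end{equation}

Let $K(t)=K_0/t$ with $K_0\ge2$. The $z_j$ are bounded near $t=0$. If the lemma fails, there is
therefore a first time $t>0$ and an index $i$ at which
\[
z_i=K,\qquad z_j\le K\ \mbox{ for all } j,\qquad\dot z_i\ge\dot K=-K^2/K_0 .
\]
At this time $\ddot h_i=h_i(\dot z_i+z_i^2)\ge0$. Since $K\ge2/\tau$,
\begin{equation}\label{D}
D:=v_i-v_{i-1}=\Big(K-\frac1\tau\Big)h_i+\frac\delta\tau\ge c\,(Kh_i+\delta).
\end{equation}
By (\ref{vdot}) and the positivity of $P_i^+$ and $P_{i-1}^-$,
\[
\dot v_i\le K(F_i-v_i)+E_i,\qquad\dot v_{i-1}\ge K(F_{i-1}-v_{i-1})+E_{i-1}.
\]
As $\ddot h_i=D/\tau+\dot v_i-\dot v_{i-1}$, it follows from (\ref{FE}) and (\ref{D}) that
\begin{align*}
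0&\le-\tfrac12KD+CK(\e\delta+Wh_i)+C(\delta W^2+WD)\\
&\le-\big(\tfrac12-C\e\big)KD+CWD+C\delta W^2 .
\end{align*}
Choose $\e_0$ so that $C\e_0\le1/4$, and divide by $D$. By (\ref{l1c}), $h_i\ge c\e\delta/W$, so
(\ref{D}) gives $D\ge c\delta(1+\e K/W)$. We arrive at
\begin{equation}\label{last}
K\le CW+C\min\Big\{W^2,\ \frac{W^3}{\e K}\Big\}.
\end{equation}

Lemma \ref{lem9} applies at this time. If $\e^{2/5}K^{3/5}\le1$, then $W\le C$, and (\ref{last})
gives $K\le C$. Otherwise $W\le C\e^{2/5}K^{3/5}$, and (\ref{last}) gives
$K\le C(K^{3/5}+K^{4/5})$, so that again $K\le C$. Since $K\ge K_0/T$, this is impossible for large
$K_0$. \proofend

{\bf Proof of Theorem \ref{thm4}.} Lemmas \ref{lem8}--\ref{lem10} and (\ref{l1c}) give (\ref{adm})
and the first three bounds of (\ref{reg}) on $\mathcal I$. In particular the $h_i$ stay away from
zero near the right end of $\mathcal I$, and the $u_i$ stay bounded. Hence $\mathcal I=[0,T]$.

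It remains to bound $\eta$. Let $\zeta_i$ denote the sum of the last two terms in (\ref{heq}).
Then
\[
\dot d_i=A_{i+1}d_{i+1}-(A_i+B_i)d_i+B_{i-1}d_{i-1}+\zeta_{i+1}-\zeta_i .
\]
Since $A_i,B_i>0$, the terms that contain them do not increase $\sum|d_i|$, as in Harten's lemma
\cite{Har83}. The quantity $\Sigma_i$ is a $C^2$ function of $(a_{i-1},a_i,a_{i+1})$, so
\[
|\Sigma_{i+1}-2\Sigma_i+\Sigma_{i-1}|\le C\big(|d_{i-1}|+|d_i|+|d_{i+1}|+\delta^2\big).
\]
Together with (\ref{diffs}) and $|\Sigma_i-\Sigma_{i-1}|\le C\delta$, this gives, for almost every
$t$,
\[
\frac d{dt}\sum_i|d_i|\le\sum_i|\zeta_{i+1}-\zeta_i|\le CW\Big(\delta+\sum_i|d_i|\Big).
\]
Thus $\dot\eta\le CW\eta$. Since $\int_0^TW\,dt\le C$, Gronwall's inequality yields
$\eta(t)\le C\eta(0)$. \proofend

%----------------------------------------------------------------
\begin{thebibliography}{99}

\bibitem{AB79} D.~G. Aronson and P. B\'enilan, R\'egularit\'e des solutions de l'\'equation des
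milieux poreux dans $\R^N$, {\em C. R. Acad. Sci. Paris S\'er. A}, 288 (1979), 103--105.

\bibitem{BR79} I. Babu\v{s}ka and W.~C. Rheinboldt, Analysis of optimal finite-element meshes in
$\R^1$, {\em Math. Comp.}, 33 (1979), 435--463.

\bibitem{BS93} R.~E. Bank and R.~F. Santos, Analysis of some moving space-time finite element
methods, {\em SIAM J. Numer. Anal.}, 30 (1993), 1--18.

\bibitem{BHR09} C.~J. Budd, W. Huang, and R.~D. Russell, Adaptivity with moving grids,
{\em Acta Numer.}, 18 (2009), 111--241.

\bibitem{Bur74} H.~G. Burchard, Splines (with optimal knots) are better, {\em Appl. Anal.},
3 (1974), 309--319.

\bibitem{CW08} K. Chrysafinos and N.~J. Walkington, Lagrangian and moving mesh methods for the
convection diffusion equation, {\em ESAIM: M2AN}, 42 (2008), 25--55.

\bibitem{deB73} C. de Boor, Good approximation by splines with variable knots, in {\em Spline
Functions and Approximation Theory}, Birkh\"auser, Basel, 1973, 57--72.

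\bibitem{DL02} T.~F. Dupont and Y. Liu, Symmetric error estimates for moving mesh Galerkin methods
for advection-diffusion equations, {\em SIAM J. Numer. Anal.}, 40 (2002), 914--927.

\bibitem{FB26} J. Fern\'andez Bonder, The high activation energy limit of an equidiffusional flame
model: rate of convergence and a convergent front-following scheme, arXiv:2611.38249, 2026.

\bibitem{GT06} L. Gosse and G. Toscani, Identification of asymptotic decay to self-similarity for
one-dimensional filtration equations, {\em SIAM J. Numer. Anal.}, 43 (2006), 2590--2606.

\bibitem{Har83} A. Harten, High resolution schemes for hyperbolic conservation laws,
{\em J. Comput. Phys.}, 49 (1983), 357--393.

\bibitem{HH09} Y. He and W. Huang, A posteriori error analysis for finite element solution of
elliptic differential equations using equidistributing meshes, arXiv:0911.0065, 2009.

\bibitem{HK18} W. Huang and L. Kamenski, On the mesh nonsingularity of the moving mesh PDE method,
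{\em Math. Comp.}, 87 (2018), 1887--1911.

\bibitem{HRR94} W. Huang, Y. Ren, and R.~D. Russell, Moving mesh partial differential equations
(MMPDEs) based on the equidistribution principle, {\em SIAM J. Numer. Anal.}, 31 (1994), 709--730.

\bibitem{HR11} W. Huang and R.~D. Russell, {\em Adaptive Moving Mesh Methods}, Springer, New York,
2011.

\bibitem{JS95} C. Johnson and A. Szepessy, Adaptive finite element methods for conservation laws
based on a posteriori error estimates, {\em Comm. Pure Appl. Math.}, 48 (1995), 199--234.

\bibitem{KKR12} K.~H. Karlsen, U. Koley, and N.~H. Risebro, An error estimate for the finite
difference approximation to degenerate convection-diffusion equations, {\em Numer. Math.},
121 (2012), 367--395.

\bibitem{KS01} N. Kopteva and M. Stynes, A robust adaptive method for a quasi-linear
one-dimensional convection-diffusion problem, {\em SIAM J. Numer. Anal.}, 39 (2001), 1446--1467.

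\bibitem{Kuz76} N.~N. Kuznetsov, Accuracy of some approximate methods for computing the weak
solutions of a first-order quasi-linear equation, {\em USSR Comput. Math. Math. Phys.},
16 (1976), 105--119.

\bibitem{LSU68} O.~A. Ladyzhenskaya, V.~A. Solonnikov, and N.~N. Ural'tseva, {\em Linear and
Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., Providence, 1968.

\bibitem{LY86} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator,
{\em Acta Math.}, 156 (1986), 153--201.

\bibitem{LPR98} S. Li, L. Petzold, and Y. Ren, Stability of moving mesh systems of partial
differential equations, {\em SIAM J. Sci. Comput.}, 20 (1998), 719--738.

\bibitem{Li26} X. Li, A unified isoparametric moving mesh PDE method for $P_1$ and $Q_1$ elements
with certified local nonsingularity, arXiv:2611.05026, 2026.

\bibitem{Luc86} B.~J. Lucier, A moving mesh numerical method for hyperbolic conservation laws,
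{\em Math. Comp.}, 46 (1986), 59--69.

\bibitem{MM07} J.~A. Mackenzie and W.~R. Mekwi, An analysis of stability and convergence of a
finite-difference discretization of a model parabolic PDE in 1D using a moving mesh,
{\em IMA J. Numer. Anal.}, 27 (2007), 507--528.

\bibitem{NT92} H. Nessyahu and E. Tadmor, The convergence rate of approximate solutions for
nonlinear scalar conservation laws, {\em SIAM J. Numer. Anal.}, 29 (1992), 1505--1519.

\bibitem{SS13} S.~T. Sikwila and S. Shateyi, A moving mesh method for singularly perturbed
problems, {\em Abstr. Appl. Anal.}, 2013, Article ID 214505.

\end{thebibliography}

\end{document}
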